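# Complete quantum boomerang effect for interacting bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the return of a kicked cloud of $N$ bosons in the disordered Bose-Hubbard chain. Simulations have suggested that interactions leave the averaged center of mass permanently displaced. We prove that on any finite chain it returns to the origin, for every interaction and disorder strength, and that the area under the boomerang curve is bounded uniformly in time and interaction. On the infinite chain, in the regime of $N$-particle localization, the area grows at most as $(\ln t)^{2N+2}$. The time-averaged displacement therefore decays at least as fast as $1/t$, up to logarithms. No assumption on level statistics is needed. For a finite chain, we also derive the exact scaling function of the transient displacement, both for weak interactions and near the Tonks-Girardeau limit. It shows that $1/t$ is the best rate that can hold uniformly in the interaction.

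## I. Introduction

A wave packet launched in an Anderson localized medium [1] first moves forward, then turns around, and on average ends where it started. This quantum boomerang effect (QBE) was predicted by Prat, Delande and Cherroret [2], who found a $\ln t/t^2$ tail for one particle in weak one-dimensional disorder. It has since been seen with cold atoms [3].

Let $\rho_j(t)$ be the disorder-averaged density at site $j$. We consider its first moment, which is $N$ times the center of mass (CM) position, and the area under the boomerang curve:

$$
\langle X(t)\rangle=\sum_j j\,\rho_j(t),\qquad A(t)=\int_0^t\langle X(t')\rangle\,dt'. \tag{1}
$$

If the CM stops away from the origin, $A(t)$ grows linearly.

Interactions are believed to cause such a stop. It was first reported for the Gross-Pitaevskii equation [4]. Janarek, Zakrzewski and Delande [5] then simulated five bosons in the Bose-Hubbard chain. They found a full return for the Tonks-Girardeau (TG) gas. At finite interaction $U$, extrapolation of their data gave a nonzero final position, with a break time proportional to $1/U$ at weak coupling and to $U$ at strong coupling. Later work has adopted this picture [6].

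The main analytical tool so far is the symmetry argument of Refs. [2,7,8]: the diagonal ensemble does not depend on the direction of time, whereas $\langle X(t)\rangle$ is odd. Noronha and Macrì [7] noted that the argument extends formally to many particles, but left open whether localized interacting systems show the QBE. For a finite system the argument gives a vanishing infinite-time average [9]. It gives no time scale, because it does not control nearly degenerate many-body levels.

Here we obtain that control from a bound on how far eigenvectors can rotate when the potential is varied. It yields a rate of return for interacting particles, to our knowledge the first, and shows that the final displacement extrapolated in Ref. [5] cannot be permanent. We also compute the leading interaction correction to the boomerang curve.

Section II defines the model. Section III treats finite chains at arbitrary interaction, and Sec. IV treats the infinite chain. Section V derives the scaling law near the free and TG limits. We conclude in Sec. VI.

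## II. The model

With $\hbar$ and the lattice spacing equal to one, the Hamiltonian simulated in Ref. [5] is

$$
H=T+\sum_jV_jn_j+UW, \tag{2}
$$

$$
T=-J\sum_j(a_j^\dagger a_{j+1}+\text{h.c.}),\qquad W=\tfrac12\sum_jn_j(n_j-1),
$$

with $J>0$. The $V_j$ are independent with a common bounded density $p$, which is Gaussian in Ref. [5]. The chain is either $\mathbb Z$ or the $L=2R+1$ sites $|j|\le R$ with open ends. In the second case, the $N$-particle space has dimension $D\le L^N$.

We write $\psi_t=e^{-iHt}\psi_0$, $X=\sum_jjn_j$ and $\rho_j(t)=\overline{\langle\psi_t|n_j|\psi_t\rangle}$. The overline denotes the disorder average.

The initial state does not depend on the disorder. We assume that it is invariant, up to a phase, under the reflection $j\to-j$ combined with complex conjugation. This holds for $e^{ikX}$ applied to any real even state, such as the trap ground states of Ref. [5]. The same operation reverses time and reflects the potential, whose law is unchanged. Hence [7,8]

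$$
\rho_j(t)=\rho_{-j}(-t). \tag{3}
$$

For eigenpairs $(E_a,v_a)$ with real $v_a$, we set $c_a=v_a\cdot\psi_0$, $\omega_{ab}=E_a-E_b$ and $O_{ab}=v_a\cdot Ov_b$.

## III. Finite chain: arbitrary interaction

### A. Rotation of the eigenvectors

Let $H(\lambda)=H(0)+\lambda Y$ be real symmetric $D\times D$ matrices, with simple spectrum for at least one $\lambda$. By Rellich's theorem [10], there is a real orthonormal eigenbasis $v_a(\lambda)$ that is analytic on $\mathbb R$. A prime denotes $\partial_\lambda$.

**Lemma.** *The total length of the eigenvector paths satisfies*

$$
\sum_a\int_{\mathbb R}\|v_a'\|\,d\lambda\le\frac\pi2D(D-1). \tag{4}
$$

*Wherever the spectrum is simple, for all $t$ and $\|\psi_0\|\le1$,*

$$
\left|\int_0^t\Big[\langle\psi_{t'}|Y|\psi_{t'}\rangle-\sum_a|c_a|^2Y_{aa}\Big]dt'\right|\le\sum_a\|v_a'\|. \tag{5}
$$

Unlike the path-length bounds of Ref. [11], Eq. (4) contains no gap. Its proof combines a degree count with Crofton's formula, in the form used by Edelman and Kostlan [12].

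*Proof.* For $u\in\mathbb R^D$, expansion in the eigenbasis gives

$$
\det[u,Hu,\dots,H^{D-1}u]=\pm\prod_{a<b}(E_b-E_a)\prod_a(u\cdot v_a).
$$

The left side is a polynomial in $\lambda$ of degree at most $D(D-1)/2$. For almost every $u$ it is not identically zero. Each pair $(a,\lambda)$ with $u\cdot v_a(\lambda)=0$ adds at least one to the order of its zero at $\lambda$. There are thus at most $D(D-1)/2$ such pairs.

Now take $u$ uniformly distributed on the sphere. The probability that $u\cdot v_a(\lambda_1)$ and $u\cdot v_a(\lambda_2)$ have opposite signs is the angle between the two eigenvectors divided by $\pi$. Sum over a partition of the $\lambda$ axis and refine it. The length of the path $v_a$ is then at most $\pi$ times the mean number of zeros of $u\cdot v_a$. This proves Eq. (4).

For Eq. (5), introduce Kato's adiabatic generator $K_{ab}=v_a\cdot v_b'$, which is real and antisymmetric. Differentiating $Hv_b=E_bv_b$ gives $Y_{ab}=-\omega_{ab}K_{ab}$ for $a\ne b$. The integral in Eq. (5) is therefore

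$$
i\sum_{a\ne b}c_a^*c_bK_{ab}(e^{i\omega_{ab}t}-1)=i\langle\psi_t|K|\psi_t\rangle-i\langle\psi_0|K|\psi_0\rangle .
$$

Its modulus is at most $2\|K\|$. The nonzero singular values of $K$ come in pairs, so

$$
2\|K\|\le\operatorname{tr}|K|\le\sum_b\|Kv_b\|=\sum_b\|v_b'\|.\qquad\square
$$

### B. Return of the center of mass

Let $\rho_j^\infty=\overline{\sum_a|c_a|^2(n_j)_{aa}}$ be the density in the diagonal ensemble.

**Theorem 1.** *On a finite chain, for all $N$, $U$ and $t$,*

$$
\left|\int_0^t[\rho_j(t')-\rho_j^\infty]\,dt'\right|\le\frac\pi2\|p\|_\infty D(D-1), \tag{6}
$$

*and $\rho_j(t)\to\rho_j^\infty$ as $t\to\pm\infty$. Consequently,*

$$
\lim_{t\to\infty}\langle X(t)\rangle=0,\qquad |A(t)|\le\frac\pi2\|p\|_\infty R(R+1)D(D-1). \tag{7}
$$

*Proof.* For fixed real $\omega$, the product $\prod_{a\ne b}(\omega_{ab}-\omega)$ is symmetric in the eigenvalues, so it is a polynomial in $V$. Take $V$ to be a large multiple of a vector with rationally independent entries. Distinct occupation patterns then have widely separated energies, and all gaps exceed $|\omega|$. The polynomial is therefore nonzero, and it vanishes only on a null set.

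Taking $\omega=0$ shows that the spectrum is almost surely simple. Fix all potentials except $V_j$ and apply the Lemma with $\lambda=V_j$ and $Y=n_j$. Averaging Eq. (5) and using Eq. (4) gives Eq. (6).

On the open set where the spectrum is simple, the differences $\omega_{ab}$ of ordered eigenvalues are analytic in $V$. By the first paragraph they are nowhere locally constant for $a\neq b$. Their gradients are thus nonzero almost everywhere, and their laws are absolutely continuous. By the Riemann-Lebesgue lemma, each off-diagonal term $\overline{c_a^*c_b(n_j)_{ab}e^{i\omega_{ab}t}}$ tends to zero.

Finally, Eq. (3) gives $\rho_j^\infty=\rho_{-j}^\infty$. Summing over $j$ with weight $j$ yields Eq. (7). $\square$

The proof is unchanged if the occupation per site is truncated, or if $W$ is any reflection-symmetric function of the occupations. It therefore covers every Bose-Hubbard simulation in Ref. [5]. Equation (6) itself needs no reflection symmetry.

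## IV. Infinite chain

### A. Fixed number of particles

On a finite chain the return could be due to the walls. We now remove them, using the fact that Eq. (6) is only polynomial in $R$.

Let $\Pi_R$ project on configurations with all particles in $[-R,R]$. By $N$-particle localization we mean that, for some $\mu>0$,

$$
\overline{\|(1-\Pi_R)\psi_t\|}\le Ce^{-\mu R}\quad\text{for all }R,t. \tag{8}
$$

Here and below, $C$ denotes constants independent of $R$ and $t$.

This property follows from a theorem of Aizenman and Warzel [13,14]. In the form of Theorem 2.1 of Ref. [14], it concerns bounded, translation-invariant, finite-range interactions, including on-site ones, and a bounded, compactly supported density $p$. For each $N$ it gives

$$
\overline{\sup_t|\langle\mathbf x|e^{-iHt}|\mathbf y\rangle|^2}\le Ce^{-d_H(\mathbf x,\mathbf y)/\xi}, \tag{9}
$$

where $d_H$ is the Hausdorff distance between the sets of occupied sites. In one dimension, Eq. (9) holds in two regimes:

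- at every disorder strength, if $|U|$ is small enough;
- at every $U$, if the disorder is strong enough.

The hypotheses of Ref. [13] also admit Gaussian disorder, with interaction terms written there on two or more sites.

Since $d_H(\mathbf x,\mathbf y)\ge\max_i|x_i|-\max_i|y_i|$, summing the square root of Eq. (9) gives Eq. (8) for any $\psi_0$ with finite support or Gaussian tails.

**Theorem 2.** *Suppose that Eq. (8) holds. Then there is a profile $\rho_j^\infty=\rho_{-j}^\infty$ such that, for $t\ge2$,*

$$
\sum_j(1+|j|)\left|\int_0^t[\rho_j(t')-\rho_j^\infty]\,dt'\right|\le C(\ln t)^{2N+2}.
$$

*In particular,*

$$
\left|\frac1t\int_0^t\langle X(t')\rangle\,dt'\right|\le C\,\frac{(\ln t)^{2N+2}}{t}. \tag{10}
$$

*Proof.* Write $\|f\|_*=\sum_j(1+|j|)|f_j|$. Let $\psi_t^R$ be the evolution of $\Pi_R\psi_0$ under $\Pi_RH\Pi_R$, and let $\rho^R(t)$ be its averaged density. Only the hopping, of norm at most $2NJ$, connects the two sides of the projection. Duhamel's formula gives

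$$
\|\Pi_R\psi_t-\psi_t^R\|\le2NJ\left|\int_0^t\|(1-\Pi_R)\psi_{t'}\|\,dt'\right| .
$$

Each $n_j$ commutes with $\Pi_R$. Hence

$$
\begin{aligned}
\|\rho(t)-\rho^R(t)\|_*&\le2N(1+R)\,\overline{\|\Pi_R\psi_t-\psi_t^R\|}+N\sum_{r>R}(1+r)\,\overline{\|(1-\Pi_{r-1})\psi_t\|^2}\\
&\le C(1+|t|)e^{-\mu R/2}.
\end{aligned}
$$

Given $\tau\ge2$, choose $R=\lceil4\mu^{-1}\ln\tau\rceil$. The integral of this error over $|t|\le2\tau$ is then bounded by a constant.

Set $\tilde\rho(t)=t^{-1}\int_0^t\rho(t')\,dt'$, and let $\rho^{R,\infty}$ be the diagonal ensemble of the truncated problem. Summing Eq. (6) with $D\le(2R+1)^N$, we obtain

$$
\|\tilde\rho(t)-\rho^{R,\infty}\|_*\le C\,\frac{(\ln\tau)^{2N+2}}{\tau}\qquad\text{for }\tau\le|t|\le2\tau .
$$

Any two values of $\tilde\rho$ in this range, for either sign of $t$, differ by at most twice the right side. These bounds are summable over $\tau=2^l$. Thus $\tilde\rho(t)$ converges, at the stated rate, to the same limit $\rho^\infty$ as $t\to\pm\infty$. By Eq. (3) the limit is even in $j$, which gives Eq. (10). $\square$

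It follows that $\langle X(t)\rangle$ cannot saturate at a nonzero value. Its average over $[t,t+\delta t]$ tends to zero as soon as $(\ln t)^{2N+2}\ll\delta t\le t$.

### B. Finite density: a conditional statement

Consider hard-core bosons with a symmetric finite-range density interaction, at any filling. Let $H_r$ be the Hamiltonian of the sites within distance $r$ of $j$. Assume the logarithmic light cone expected in a many-body localized phase:

$$
\overline{\|e^{iHt}n_je^{-iHt}-e^{iH_rt}n_je^{-iH_rt}\|}\le C(1+|t|)^be^{-r/\zeta}. \tag{11}
$$

We do not prove Eq. (11).

Apply Eq. (6) to $H_r$ in each particle-number sector, where $D^2\le4\cdot16^r$. By convexity it applies to the reduced initial state. Together with Eq. (3), this gives for $t\ge1$

$$
\left|\int_0^t[\rho_j(t')-\rho_{-j}(t')]\,dt'\right|\le C\min_r\big(16^r+t^{b+1}e^{-r/\zeta}\big)\le Ct^\kappa,
$$

where $\kappa=(b+1)\zeta\ln16/(1+\zeta\ln16)$. If $b\zeta\ln16<1$, then $\kappa<1$. The time-averaged left-right asymmetry then decays as a power law, uniformly in the number of particles.

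## V. Weakly and strongly interacting bosons

We now fix a finite chain and Gaussian disorder of variance $\gamma$. We treat two limits together:

- *Weak coupling:* $g=U\to0$. The reference system consists of free bosons, and the perturbation is $g\tilde W$ with $\tilde W=W$.
- *Strong coupling:* $g=1/U\to0$. We take $\psi_0$ in the range of the projector $P$ on states without multiple occupancy. The reference system is the TG gas, equivalent to free fermions [15]. Second-order perturbation theory gives $\tilde W=-PT(1-P)TP$.

### A. Break time analysis

The one-particle energies $\epsilon_1<\dots<\epsilon_L$ are always distinct, hence analytic in $V$. Two free many-body levels can therefore coincide only on a *resonance*

$$
\Delta_m=\sum_am_a\epsilon_a=0 .
$$

Here $m$ has coprime integer entries, with $\sum_a m_a=0$ and $2<\sum_a|m_a|\le2N$. We keep one vector from each pair $\pm m$.

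On a single resonance, the degenerate levels form clusters with occupation vectors $\nu+lm$, $l\in\mathbb Z$. On each cluster, let $M$ be multiplication by $l$, and let $w$ be the block of $\tilde W$.

For real symmetric matrices $h$ and $O$, define the integrated odd part of $\langle O\rangle$ under evolution by $h$:

$$
\begin{aligned}
\mathcal A_t(h,O)&=\frac12\int_0^t[\langle O\rangle_{t'}-\langle O\rangle_{-t'}]\,dt'\\
&=-\sum_{a\ne b}\operatorname{Im}(c_a^*c_b)\,O_{ab}\frac{1-\cos\omega_{ab}t}{\omega_{ab}}.
\end{aligned} \tag{12}
$$

Terms with $\omega_{ab}=0$ vanish. On a cluster, the initial vector is the projection of $\psi_0$. Equation (3) gives $A(t)=\overline{\mathcal A_t(H,X)}$.

Decompose the potential as $V_j=V_j^\perp+\lambda j$ with $\sum_jjV_j^\perp=0$, so that $H'=X$. The tilt $\lambda$ is independent of $V^\perp$ and has a Gaussian density $\tilde p$. Define

$$
\mathcal F(s)=\sum_m\overline{\delta(\Delta_m)\,\Delta_m'\sum_{\rm clusters}\int_{\mathbb R}\mathcal A_s(yM+w,M)\,dy}. \tag{13}
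$$

The average with $\delta(\Delta_m)\Delta_m'$ means a sum over the zeros $\lambda_0$ of $\Delta_m$, with weight $\tilde p(\lambda_0)\operatorname{sgn}\Delta_m'(\lambda_0)$, followed by an average over $V^\perp$.

**Theorem 3.** *In either limit, for every $N$ and $s>0$,*

$$
\lim_{g\to0^\pm}A(s/|g|)=A_{\rm free}\pm\mathcal F(s), \tag{14}
$$

*where $A_{\rm free}=\lim_{t\to\infty}A(t)$ for the reference system.*

*Proof.* **(i) Resonances are crossed one at a time.** Let $Q=\prod_m\Delta_m$. Permuting the $\epsilon_a$ permutes the factors up to sign, so $Q$ is symmetric or antisymmetric. An antisymmetric polynomial is divisible by $\epsilon_1-\epsilon_2$, which is not among the factors. Thus $Q$ is symmetric, and it is a homogeneous polynomial in $(V,J)$.

Its part of highest degree in $V$ is its value at $J=0$, namely $\prod_m(m\cdot V)$. This has no repeated factor, so neither has $Q$. The set $Q=\nabla Q=0$ therefore has dimension at most $L-2$, and its projection on $V^\perp$ is null. Apply Sard's theorem to the projection of the remaining part of $\{Q=0\}$.

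It follows that, for almost every $V^\perp$, all real zeros of $\lambda\mapsto Q$ are simple. There are at most $\deg Q$ of them. At each one, exactly one $\Delta_m$ vanishes, and $\Delta_m'\ne0$.

**(ii) Reduction to a bounded segment.** Since $\mathcal A_t(H,X)$ is the mean of the integrals in Eq. (5) at $t$ and $-t$, the Lemma gives

$$
\int|\mathcal A_t(H,X)|\,d\lambda\le\frac\pi2D(D-1)
$$

uniformly in $g$ and $t$. Along any sequence $g\to0$, dominated convergence lets us fix a generic $V^\perp$. As $\tilde p$ decays, we may also restrict $\lambda$ to a large bounded segment.

At strong coupling, apply analytic perturbation theory [10] to $gH=W+g(T+\sum_jV_jn_j)$ on this segment. The invariant subspace continuing the range of $P$ is analytic in $(\lambda,g)$. On it, $H$ is represented by the TG Hamiltonian plus $g\tilde W+O(g^2)$. All other eigenvectors have $c_a=O(g)$. By Eqs. (4) and (12), the terms involving them contribute $O(g)$.

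**(iii) Away from resonances.** Remove an interval of half-width $\eta$ around each zero of $Q$. On the rest of the segment, the eigenpairs are analytic in $g$ near zero.

At $g=0$ the one-body operator $X$ connects only states differing by one orbital. Their frequency is some $\epsilon_a-\epsilon_b$. This is analytic in $\lambda$ and unbounded, hence nonconstant. With $t=s/|g|$, the corresponding phase is

$$
\omega t=\frac{s\,\omega(\lambda,0)}{|g|}\pm s\,\partial_g\omega(\lambda,0)+O(g).
$$

The cosines in Eq. (12) thus drop out by the Riemann-Lebesgue lemma. The same argument applies to the reference system as $t\to\infty$. Its integrand involves only one-particle gaps, so it is bounded on the removed intervals. As $\eta\to0$, this part gives $A_{\rm free}$.

**(iv) Near a resonance $\lambda_0$.** Terms of Eq. (12) joining different clusters are bounded, so they contribute $O(\eta)$.

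For one cluster, choose a real orthonormal frame $e(\lambda,g)$ of its spectral subspace. We take it analytic and equal to the free eigenstates at $g=0$. Up to a multiple of the identity,

$$
h=e^{\mathsf T}He=\Delta_m(\lambda)M+g\,w(\lambda,g).
$$

Here $w(\lambda_0,0)=w$. Indeed, the $g$ dependence of the frame adds only a commutator with $h(\lambda_0,0)$, which is scalar.

With $B=e^{\mathsf T}e'$, and again up to a scalar,

$$
e^{\mathsf T}Xe=\Delta_m'M+gw'-[h,B].
$$

The second term contributes $O(|g|t)=O(s)$ to $\mathcal A_t$. The third is a time derivative and contributes $O(1)$. Both give $O(\eta)$ after integration over $\lambda$.

For the first term put $y=\Delta_m/g$. Equation (12) gives

$$
\mathcal A_{s/|g|}(h,M)=g^{-1}\mathcal A_s\big(yM+w(\lambda,g),M\big).
$$

The eigenvalues of $M$ are distinct integers. For large $|y|$, the gaps of $yM+w$ therefore exceed $|y|/2$. In its eigenbasis, $M_{ab}=-w_{ab}/y$ for $a\ne b$. Hence $|\mathcal A_s|\le C/(1+y^2)$.

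We can now change variables from $\lambda$ to $y$ and use dominated convergence. The cluster contributes

$$
\operatorname{sgn}(g)\,\tilde p(\lambda_0)\operatorname{sgn}\Delta_m'(\lambda_0)\int_{\mathbb R}\mathcal A_s(yM+w,M)\,dy .
$$

Summing over clusters and resonances, and letting $\eta\to0$, proves Eq. (14). $\square$

By Eq. (14), the average of $\langle X\rangle$ between the times $s_1/|g|$ and $s_2/|g|$ is

$$
g\,\frac{\mathcal F(s_2)-\mathcal F(s_1)}{s_2-s_1}+o(g). \tag{15}
$$

The time scale is $1/U$ at weak coupling and $U$ at strong coupling. These are the two scalings of the break time found in Ref. [5]. However, $\mathcal F$ is bounded by Theorem 1, so the displacement it describes is transient.

### B. Two bosons

For $N=2$, each resonance joins just two states, labeled $1$ and $2$. With $M=\operatorname{diag}(1,0)$, the two-level solution is

$$
\mathcal A_s(yM+w,M)=2w_{12}\operatorname{Im}(c_1^*c_2)\frac{1-\cos\Omega s}{\Omega^2},
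$$

where $\Omega^2=(y+w_{11}-w_{22})^2+4w_{12}^2$ and $c_{1,2}$ are the amplitudes on the free states.

The Laplace transform in $s$ of $\int(1-\cos\Omega s)\,\Omega^{-2}dy$ is $\pi/(z\sqrt{z^2+4w_{12}^2})$. Inverting it gives $\mathcal F(s)=\int_0^sF$, with

$$
F(s)=2\pi\sum_{\{1,2\}}\overline{\delta(E_1-E_2)\,(X_{11}-X_{22})\operatorname{Im}(c_1^*c_2)\,w_{12}\,\mathrm J_0(2w_{12}s)}. \tag{16}
$$

Here $\mathrm J_0$ is the Bessel function. In the sense of Eq. (15), $\langle X(t)\rangle\simeq gF(|g|t)$. The function $F$ is flat at $s=0$ and, by dominated convergence, tends to zero at large $s$. It remains to show that it is not identically zero.

**Theorem 4.** *Take $R\ge2$ and two weakly interacting bosons in the Gaussian orbital $\phi_j\propto q^{j^2}e^{ikj}$, with $0<q<1$. Then $\mathcal F\not\equiv0$ for almost every $(\gamma,k,q)$.*

*Proof.* For a continuous odd function $f$, let $I[f]$ be the sum in Eq. (16) with $w_{12}\mathrm J_0(2w_{12}s)$ replaced by $f(w_{12})$. If $F\equiv0$, its Taylor coefficients show that $I$ vanishes on all odd powers. Since $|w_{12}|\le1$, the Weierstrass theorem then gives $I[f]=0$ for all $f$.

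For fixed $f$, $I[f]$ is real analytic in $(\gamma,k,q)$. Indeed, it integrates a Gaussian density against at most $\deg Q$ bounded terms on each line. It therefore suffices to find one $f$ and one set of parameters with $I[f]\ne0$.

By scaling, we may put $\gamma=1$ and take $J$ small. Choose $f(w)=\tanh(w/J^4)$ and drop the normalization of $\phi$. Then $I[f]$ is a polynomial in $q$ and a sine polynomial in $k$. We compute the limit of its coefficient of $q^6\sin2k$ as $J\to0$.

The ordered $\epsilon_a$ differ from the ordered $V_j$ by at most $2J$. On almost every line, the resonances in a bounded segment therefore converge to the transversal crossings

$$
V_{j_1}+V_{j_2}=V_{j_3}+V_{j_4}.
$$

The two pairs of sites are disjoint and are not both doubly occupied sites. At these points all $V_j$ are distinct, so the orbitals converge to single sites. Dominated convergence applies, because the number of crossings and the summands are bounded.

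In the limit, $\operatorname{Im}(c_1^*c_2)$ is a positive multiple of

$$
q^{j_1^2+j_2^2+j_3^2+j_4^2}\sin k(j_3+j_4-j_1-j_2).
$$

A sum of squares equal to $6$ requires the sites $0,\pm1,\pm1,\pm2$. Among these, only $\{-1,1\}\leftrightarrow\{0,2\}$ and its mirror image produce $\sin2k$. They contribute equally, and $|X_{11}-X_{22}|=2$.

For the first of them, $w_{12}=2\sum_j\chi_{-1}(j)\chi_1(j)\chi_0(j)\chi_2(j)$, where $\chi_l$ is the orbital centered at $l$. To leading order,

$$
\chi_l(j)=\prod_i\frac{-J}{V_l-V_i},
$$

with $i$ running from $l$ (excluded) to $j$. Only $j=0$ and $j=1$ contribute at order $J^4$:

$$
\frac{w_{12}}{J^4}\to\frac{2\left[(V_2-V_0)^{-1}-(V_{-1}-V_1)^{-1}\right]}{(V_{-1}-V_0)(V_1-V_0)(V_2-V_1)}=\frac{4}{\alpha^2(\beta^2-\alpha^2)} .
$$

Here $\alpha=V_{-1}-V_0$ and $\beta=V_1-V_0$. We used the resonance condition $V_2-V_0=\alpha+\beta$.

The Gaussian weight on the resonance is symmetric under $\alpha\leftrightarrow\beta$. Pairing a point with $|\alpha|<|\beta|$ with its image gives

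$$
\tanh\frac{4}{\alpha^2(\beta^2-\alpha^2)}-\tanh\frac{4}{\beta^2(\beta^2-\alpha^2)}>0 .
$$

The coefficient thus has a nonzero limit, and $I[f]\not\equiv0$ for small $J$. $\square$

For such parameters, $\mathcal F(2s)\ne\mathcal F(s)$ for some $s$, because $\mathcal F$ is continuous and $\mathcal F(0)=0$. Taking $U=s/t$ in Eq. (15) and combining it with Eq. (7), we find for large $t$

$$
\frac ct\le\sup_U\left|\frac1t\int_t^{2t}\langle X(t')\rangle\,dt'\right|\le\frac Ct,\qquad c>0 . \tag{17}
$$

The uniform rate in Theorem 1 is therefore optimal.

## VI. Conclusions

We have shown that interactions between finitely many bosons do not destroy the QBE on any finite chain, nor, after time averaging, on the infinite localized chain. The reason is geometric. The area contributed by a near-degeneracy is controlled by the angle through which the eigenvectors rotate, and the total angle is bounded however small the gaps are.

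Near the free and TG limits, one scaling formula gives the interaction-induced displacement. For two weakly interacting bosons it is generically of first order in $U$, changes sign with $U$, and decays on the scale $1/|U|$. We therefore interpret the saturation seen in Ref. [5] as a transient. Our constants are too large to predict when it ends for the parameters of that work.

Several questions remain open. On the infinite chain we used the localization bound (8), and we have not proved convergence without time averaging. Theorems 3 and 4 take $g\to0$ at fixed chain length. Our results do not address the continuum limit or the Gross-Pitaevskii equation, where $N\to\infty$ is taken first.
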